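\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\alph*), font=\normalfont}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{convention}{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\im}{\mathfrak{m}}
\newcommand{\ip}{\mathfrak{p}}
\newcommand{\iq}{\mathfrak{q}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\rep}[1]{\mathbf{#1}}

\title{Products of Hilbert eigenforms of arbitrary weight}
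\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert modular form, Hecke eigenform, product identity, non-parallel weight, totally real field}
\subjclass[2020]{11F41, 11F30, 11F67, 11R80}

\begin{document}

\begin{abstract}
We determine when the product of a full-level Hilbert Eisenstein eigenform of weight at least $2$ and a cuspidal eigenform of any weight, parallel or not, is again an eigenform. There are $21$ such identities over $\Q(\sqrt5)$, six over the cubic field of discriminant $49$, and none over any other totally real field of degree at least $2$.
\end{abstract}

\maketitle

\section{Introduction}

The identities $E_4^2=E_8$ and $E_4\Delta_{12}=\Delta_{16}$ are classical examples in which a product of two Hecke eigenforms is an eigenform. Duke \cite{Du} and Ghate \cite{Gh} proved that for $\mathrm{SL}_2(\Z)$ this happens exactly $16$ times, and Johnson \cite{Jo} later treated the groups $\Gamma_1(N)$.

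The question makes sense over every totally real number field $F$. If $F$ has degree $d$, the \emph{weight} of a Hilbert modular form is a vector $l=(l_1,\dots,l_d)$ of positive integers indexed by the real embeddings. It is \emph{parallel} if its entries are equal, and we then identify it with an integer. By an \emph{eigenform} we mean a holomorphic Hecke eigenform of full level, with an arbitrary narrow class character. Eisenstein series always have parallel weight, but cusp forms need not.

Joshi--Zhang \cite{JZ} began the study of product identities in this setting. They proved finiteness over real quadratic fields and found two identities over $\Q(\sqrt5)$. With Eisenstein series scaled to have constant term $1$, these are $E_2^2=E_4$ and $E_2h_6=h_8$, where $h_6$ and $h_8$ are cusp forms of parallel weights $6$ and $8$. Hao--Qin--Zhou \cite{HQZ} and Li \cite{Li} dealt with real quadratic fields of narrow class number one; see \cite{HQZ} also for the finiteness theorem of You--Zhang in each fixed degree. Very recently, Chen--Gan--Qin--Zhou \cite{CGQZ} proved that these two are the only identities of parallel weight over all fields $F\neq\Q$, leaving aside products of a cusp form with an Eisenstein series of weight one.

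Less is known for general weights. Zhang--Zhou \cite{ZZ} showed for fields of narrow class number one that, with a few exceptions, such identities can hold only for dimension reasons, and they derived a finiteness statement from a conjectural dimension formula. We give the full classification, in which a new field appears.

\begin{theorem}\label{Th:fields}
Let $F\neq\Q$ be a totally real number field. There are two eigenforms over $F$, with all entries of their weights at least $2$, whose product is an eigenform if and only if $F=\Q(\sqrt5)$ or $F=\Q(\zeta_7+\zeta_7^{-1})$. Up to scalars and the order of the factors, there are $22$ such identities over the first field and $6$ over the second.
\end{theorem}

A product of two cusp forms is never an eigenform, and products of two Eisenstein series are covered by \cite{CGQZ}. The new part is therefore the following list. Here the cusp form may also have partial weight one, and no parity condition is imposed on its weight.

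\begin{theorem}\label{Th:list}
Let $F\neq\Q$ be a totally real number field, $f$ an Eisenstein eigenform of weight $k\geq2$, and $h$ a cuspidal eigenform of any weight $l$. Then $fh$ is an eigenform if and only if one of the following holds:
\begin{enumerate}[(A)]
\item $F=\Q(\sqrt5)$, $k=2$, and up to the order of its entries, $l$ is one of
\[(2,14),\ (2,22),\ (2,32),\ (4,8),\ (4,12),\ (4,18),\ (6,6),\ (6,10),\ (6,16),\ (8,10);\]
\item $F=\Q(\sqrt5)$, $k=4$, and $l=(4,8)$ or $(8,4)$;
\item $F=\Q(\zeta_7+\zeta_7^{-1})$, $k=2$, and $l$ is a cyclic permutation of $(2,2,12)$ or $(2,4,6)$. Here the embeddings are ordered so that they send $\zeta_7+\zeta_7^{-1}$ to $2\cos\frac{2\pi}7$, $2\cos\frac{4\pi}7$, $2\cos\frac{8\pi}7$.
\end{enumerate}
In each case, $f$ and $h$ exist and are unique up to scalars.
\end{theorem}

Only the weight $(6,6)$ in this list is parallel. The orientation in (C) matters: there is no nonzero cusp form of weight $(2,6,4)$.

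Both theorems are deduced in Section \ref{Sec:Proof}. As in \cite{Du,ZZ,Li}, the Rankin--Selberg method shows that the product must lie in a one-dimensional space. The main task is to use this uniformly in the field and in the weight. In Section \ref{Sec:General}, we use the fact that $1+1$ is the only way to write $2$ as a sum of two totally positive integers, together with its analogue for ideals of small norm, to show that $F$ has a single prime above $2$. We also show there that the narrow class number is at most two. In even degree, the first fact makes the Hurwitz quaternions available, and the problem becomes one about rotation groups of regular polyhedra. In odd degree, we are led to triangle groups. This is carried out in Section \ref{Sec:One}, while Section \ref{Sec:Two} excludes narrow class number two. No discriminant bounds are needed, and all the calculations can be done by hand.

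Eisenstein factors of weight one are not treated here. For them the Rankin--Selberg method produces a central $L$-value, which may vanish. One such identity, over $\Q(\sqrt3)$, is given in \cite{CGQZ}; their classification remains open even in parallel weight.

\section{Preliminaries}\label{Sec:Prelim}

We write $\co$ for the ring of integers of $F$, $\mathfrak d$ for its different, $\N$ for the absolute norm, and $h_F^+$ for the narrow class number. The conjugates of $\nu\in F$ are $\nu_1,\dots,\nu_d$, and $\nu\succ0$ means that they are all positive.

\begin{convention}
From now on, $F$ is totally real of degree $d\geq2$, all modular forms have full level, and a \emph{character} of $F$ is a character of its narrow class group.
\end{convention}

The first lemma is a version for ideals of two known facts on totally positive integers, see \cite[Lemma~2.1]{KY} and \cite[Lemma~2.2]{KKK}.

\begin{lemma}\label{Lemma:decomp}
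Let $\im$ be an integral ideal with $\N\im\leq2^d$. If $1=\mu+\nu$ with totally positive $\mu,\nu\in\im^{-1}$, then $\im=2\co$ and $\mu=\nu=\frac12$.
\end{lemma}

\begin{proof}
We have $\prod_j\mu_j\nu_j\geq(\N\im)^{-2}\geq4^{-d}$, while $\mu_j\nu_j\leq\frac14$ for each $j$. So equality holds throughout and $\mu=\nu=\frac12$. Then $2\co$ divides $\im$, and the bound on the norm gives $\im=2\co$.
\end{proof}

Let $M_l$ be the space of adelic holomorphic Hilbert modular forms of weight $l$ and level $\GL_2(\widehat\co)$, invariant under the positive archimedean scalars, and let $S_l$ be the subspace of cusp forms; see \cite[\S2]{Sh2}. They decompose into the spaces $M_l(\psi)$ and $S_l(\psi)$ with central character $\psi$, where $\psi$ runs over the characters with sign $(-1)^{l_j}$ at the $j$-th real place.

Put $w=\frac1d\sum_jl_j$. For $f\in M_l$ and a fractional ideal $\ia$, choose a finite idele $t$ with $t\mathfrak d=\ia$ and set
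\[f_\ia(x+iy)=(\N\ia)^{w/2}\prod_jy_j^{-l_j/2}\cdot f\begin{pmatrix}ty&x\\0&1\end{pmatrix}.\]
This is a holomorphic function on the product of $d$ upper half-planes, with Fourier expansion
\begin{equation}\label{Eq:expansion}
f_\ia(z)=c_0(\ia,f)+\sum_{0\prec\nu\in\ia^{-1}}c(\nu\ia,f)\prod_j\nu_j^{(l_j-w)/2}\;q^\nu,\qquad q^\nu=e^{2\pi i\sum_j\nu_jz_j}.
\end{equation}
The product over $j$ equals $1$ when $\nu$ is rational. We abbreviate $c(n\co,f)$ to $c(n,f)$. The functions $f_\ia$ determine $f$, and $(fh)_\ia=f_\ia h_\ia$. The \emph{twist} of $f\in M_l(\psi)$ by a character $\varphi$ is the form $f\otimes\varphi\in M_l(\psi\varphi^2)$ with $(f\otimes\varphi)_\ia=\varphi(\ia)f_\ia$. Twists of eigenforms are eigenforms.

An eigenform $h\in S_l(\psi)$ has $c(1,h)\neq0$, and is \emph{normalized} if $c(1,h)=1$. In that case, for every prime $\ip$,
\begin{equation}\label{Eq:Hecke}
c(\ip^2,h)=c(\ip,h)^2-\psi(\ip)(\N\ip)^{w-1}.
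\end{equation}

For the following facts on Eisenstein series, see \cite[\S3]{Sh2}, \cite[\S1]{Wi} and \cite[Prop.~2.1]{DDP}. If $k\geq2$ and $\chi$ is a character with sign $(-1)^k$ at all real places, there is an eigenform $E_{k,\chi}\in M_k(\chi)$ such that for all $\ia$,
\begin{equation}\label{Eq:Eisenstein}
(E_{k,\chi})_\ia=1+A_{k,\chi}\sum_{0\prec\nu\in\ia^{-1}}\sigma_{k,\chi}(\nu\ia)q^\nu,\qquad
\sigma_{k,\chi}(\im)=\sum_{\mathfrak r\mid\im}\chi(\mathfrak r)(\N\mathfrak r)^{k-1},
\end{equation}
where $A_{k,\chi}=2^d/L(1-k,\chi)$. Every noncuspidal eigenform has parallel weight, and if this weight is $k\geq2$, it is a scalar multiple of a twist of some $E_{k,\chi}$. If $\eta$ is a totally odd quadratic character, there is also a form $E_{1,\eta}\in M_1(\eta)$ which satisfies \eqref{Eq:Eisenstein} for $\ia=\co$, with $A_{1,\eta}=2^{d-1}/L(0,\eta)$.

The next criterion goes back to Duke \cite{Du}, and versions for Hilbert modular forms are in \cite{ZZ,Li}. We recall the argument, since we need it for all weights and class numbers.

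\begin{proposition}\label{Prop:Rankin}
Let $k\geq2$ and let $h\in S_l(\psi)$ be an eigenform. Then $E_{k,\chi}h$ is an eigenform if and only if $\dim S_{l+k}(\chi\psi)=1$.
\end{proposition}

\begin{proof}
The product is nonzero, so the condition is sufficient. If the product is an eigenform, its orthogonal complement in $S_{l+k}(\chi\psi)$ is spanned by eigenforms. Hence it suffices to show that $\langle E_{k,\chi}h,g\rangle\neq0$ for every eigenform $g\in S_{l+k}(\chi\psi)$.

Let $E(s)$ be the Eisenstein series of weight $k$ and full level induced from the character $\left(\begin{smallmatrix}a&*\\0&b\end{smallmatrix}\right)\mapsto\chi(b)|a/b|^s$. Then $E_{k,\chi}$ is a nonzero multiple of $E(k/2)$, where analytic continuation is used if $k=2$. Let $\pi_h,\pi_g$ be the unitary cuspidal representations generated by $h,g$. Unfolding (see \cite[\S4]{Sh2}) gives
\[\langle E(s)h,g\rangle=C_1C_2^{\,s}\prod_j\Gamma\bigl(s+l_j+\tfrac k2-1\bigr)\cdot\frac{L(s,\pi_h\times\widetilde\pi_g)}{L(2s,\chi^{-1})}\]
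with $C_1\neq0$ and $C_2>0$. At $s=k/2\geq1$ the denominator is finite. The numerator has no zero with $\operatorname{Re}s>1$ by \cite{JS}, and none with $\operatorname{Re}s=1$ by \cite{Sha}.
\end{proof}

\begin{lemma}\label{Lemma:CM}
Let $h\in S_l(\psi)$ be an eigenform with $h\otimes\eta=h$ for a character $\eta\neq1$. Then $\eta$ corresponds to a quadratic extension $K/F$, and:
\begin{enumerate}
\item If all $l_j\geq2$, then $K$ is totally imaginary.
\item Suppose that $K$ is totally imaginary, and let $\tau_j:K\to\C$ extend the $j$-th embedding of $F$. For a suitable choice of signs, $\prod_j\tau_j(\zeta)^{\pm(l_j-1)}=1$ for all roots of unity $\zeta\in K$. If $l=(1,\dots,1)$, then $K$ has class number greater than one.
\end{enumerate}
\end{lemma}

\begin{proof}
Comparing central characters gives $\eta^2=1$. By \cite{LL}, $\pi_h$ is induced from a Hecke character $\xi$ of $K$, which is unramified at the finite places because $\pi_h$ is. At a real place that splits in $K$, the induced representation is a principal series, which proves (a). In (b), the component of $\xi$ at $\tau_j$ is $z\mapsto(z/|z|)^{\pm(l_j-1)}$, and the first claim says that $\xi$ is trivial on the principal idele $\zeta$. If all $l_j=1$, then $\xi$ is an ideal class character, and it is nontrivial since $h$ is cuspidal.
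\end{proof}

Finally, we recall how to compute dimensions. Let $D$ be a quaternion algebra over $F$ that is split at all finite places and ramified at all real places (if $d$ is even) or at all but one (if $d$ is odd). Let $R$ be any maximal order of $D$. For a weight $l$ with entries $\geq2$ of equal parity, put $V_l=\bigotimes_j\Sym^{l_j-2}\C^2$. An element $x\in D$ of totally positive reduced norm acts on the $j$-th factor through $x_j/\sqrt{\mathrm{nrd}(x)_j}\in\mathrm{SL}_2(\C)$. The Jacquet--Langlands correspondence and the Eichler--Shimura isomorphism give the following; see \cite{JL}, \cite[\S\S2, 6]{Hi} or \cite{DV}.

\begin{proposition}\label{Prop:JL}
Let $l$ be as above.
\begin{enumerate}
\item Let $d$ be even, and let $R=R_1,\dots,R_n$ be the left orders of representatives of the right ideal classes of $R$. Then $n=\dim S_2+h_F^+$, and $\dim S_l=\sum_i\dim V_l^{R_i^\times}$ if $l\neq(2,\dots,2)$.
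\item Let $d$ be odd and $h_F^+=1$. Let $\Gamma$ be the cocompact Fuchsian group of norm one units of $R$ modulo $\pm1$. For even $l$, we have $2\dim S_l=\dim H^1(\Gamma,V_l)$. In particular, $\dim S_2$ is the genus of $\Gamma$.
\end{enumerate}
\end{proposition}

We write $H_i=\Sym^{2i}\C^2$ for the irreducible representation of $\SO(3)$ of dimension $2i+1$. A rotation by $\theta$ has eigenvalues $e^{\sqrt{-1}\,r\theta}$, $|r|\leq i$, on it, and so its trace is
\[\kappa_i(\theta)=\frac{\sin((2i+1)\theta/2)}{\sin(\theta/2)}.\]

\section{Fields with a product identity}\label{Sec:General}

This section collects the restrictions on $F$ that hold in every degree. We work under the hypothesis
\begin{equation}\label{Assum}
k\geq2,\quad h\in S_l(\psi)\text{ is a normalized eigenform,}\quad\text{and }g=E_{k,\chi}h\text{ is an eigenform.}\tag{$*$}
\end{equation}

\begin{theorem}\label{Th:conditions}
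Suppose \eqref{Assum}. Then:
\begin{enumerate}
\item $g$ is normalized, $c(2,g)=c(2,h)+A_{k,\chi}$, and $2\co$ is a prime or the square of a prime.
\item For every $P\in M_k(\chi)$, we have $P_\co=c_0(\co,P)\,(E_{k,\chi})_\co$.
\item $h\otimes\varphi=h$ and $g\otimes\varphi=g$ for every character $\varphi$.
\item Either $h_F^+=1$, or $h_F^+=2$ and the nontrivial character is totally odd.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Compare the coefficients of $q^1$ in $g_\im=(E_{k,\chi})_\im h_\im$. By Lemma \ref{Lemma:decomp}, we get the formula for $c(2,g)$, as well as
\[c(\im,g)=c(\im,h)\qquad\text{if }\N\im\leq2^d\text{ and }\im\neq2\co.\]
In particular, $g$ is normalized. If $2\co$ is not prime, it has a prime divisor $\ip$ with $\N(\ip^2)\leq2^d$. Suppose that $\ip^2\neq2\co$. Then $g$ and $h$ have the same coefficients at both $\ip$ and $\ip^2$, and \eqref{Eq:Hecke} yields $\chi(\ip)(\N\ip)^k=1$, which is impossible.

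(b) By Proposition \ref{Prop:Rankin}, $Ph=\lambda g$ for some $\lambda\in\C$. Therefore
\begin{equation}\label{Eq:cancel}
P_\ia=\lambda(E_{k,\chi})_\ia\qquad\text{whenever }h_\ia\neq0.
\end{equation}
This applies to $\ia=\co$, and the constant terms show that $\lambda=c_0(\co,P)$.

(c) The form $P=E_{k,\chi\varphi^{-2}}\otimes\varphi$ lies in $M_k(\chi)$ and has $c_0(\ia,P)=\varphi(\ia)$. So $\lambda=1$, and \eqref{Eq:cancel} gives $\varphi(\ia)=1$ whenever $h_\ia\neq0$. Since $g_\ia$ and $h_\ia$ vanish for the same $\ia$, both claims follow.

(d) All entries of the weight of $g$ are at least $3$. By (c) and Lemma \ref{Lemma:CM}(a), every nontrivial character is quadratic and totally odd. There cannot be two of them, as their product would be nontrivial and totally even.
\end{proof}

\section{Fields of narrow class number one}\label{Sec:One}

In this section $h_F^+=1$, so all characters are trivial and all weights of nonzero forms are even. We write $E_k=E_{k,1}$ and $l=2a+2$ with $a\in\Z_{\geq0}^d$, so that $V_l=\bigotimes_jH_{a_j}$. Put $s(a)=\dim S_l$. An integer added to a vector is added to each entry. We call $a$, and also $l$, \emph{stable} if
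\[s(a)=s(a+1)=1.\]

\begin{lemma}\label{Lemma:stable}
There is a form $h$ of weight $l$ satisfying \eqref{Assum} if and only if the weights $l,l+2,\dots,l+k-2$ are all stable. If a stable weight exists, then $s(0)=0$ and $F$ has only one prime above $2$.
\end{lemma}

\begin{proof}
Multiplication by $E_2$ is injective, so $s(a)\leq s(a+1)$. The first claim now follows from Proposition \ref{Prop:Rankin}. In particular, a stable weight gives \eqref{Assum} with $k=2$, and the second claim follows from parts (a) and (b) of Theorem \ref{Th:conditions}.
\end{proof}

It remains to find the stable weights.

\begin{theorem}\label{Th:stable}
The pairs $(F,l)$ with $h_F^+=1$ and $l$ stable are exactly those in parts \textup{(A)} and \textup{(C)} of Theorem $\ref{Th:list}$.
\end{theorem}

\begin{proof}
For even $d$, combine Propositions \ref{Prop:even} and \ref{Prop:sqrt5}. For odd $d$, combine Lemma \ref{Lemma:triangle} with Propositions \ref{Prop:9and11} and \ref{Prop:7}.
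\end{proof}

\subsection{Even degree}

We need two facts from representation theory.

\begin{lemma}\label{Lemma:tensor}
Let $n\geq2$, $a_1,\dots,a_n\geq0$, and $b=a_1+\dots+a_n$. As a representation of $\SO(3)$, the product $\bigotimes_jH_{a_j+1}$ contains
\[\Bigl(\bigotimes_jH_{a_j}\Bigr)\oplus H_{b+1}\oplus\dots\oplus H_{b+n}.\]
\end{lemma}

\begin{proof}
Realize $\bigotimes_jH_{a_j}$ as the polynomials that are homogeneous of degree $2a_j$ in the pair of variables $(x_j,y_j)$ for each $j$. Put $[i,j]=x_iy_j-x_jy_i$. Multiplication by the invariant $[1,2][2,3]\cdots[n,1]$ embeds this space in $\bigotimes_jH_{a_j+1}$. For $0\leq r<n$, the product of $[1,2]\cdots[r,r+1]$ with a suitable monomial in the $x_j$ is a highest weight vector of a copy of $H_{b+n-r}$ in $\bigotimes_jH_{a_j+1}$. None of these $n$ representations occurs in $\bigotimes_jH_{a_j}$.
\end{proof}

The icosahedral group $\Alt_5\subset\SO(3)$ has irreducible representations $\rep1,\rep3=H_1,\rep3',\rep4,\rep5$, all self-dual. For a representation $X$, let $X'$ be its conjugate under $\sqrt5\mapsto-\sqrt5$. This exchanges $\rep3$ with $\rep3'$ and fixes the other three. The traces $\kappa_i$ give the following classical multiplicities in $H_i$:
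\begin{equation}\label{Eq:table}
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|*{20}{c}}
i&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18&19\\\hline
\rep1 &1&0&0&0&0&0&1&0&0&0&1&0&1&0&0&1&1&0&1&0\\
\rep3 &0&1&0&0&0&1&1&1&0&1&1&2&1&1&1&2&2&2&1&2\\
\rep3'&0&0&0&1&0&1&0&1&1&1&1&1&1&2&1&2&1&2&2&2\\
\rep4 &0&0&0&1&1&0&1&1&1&2&1&1&2&2&2&2&2&2&3&3\\
\rep5 &0&0&1&0&1&1&1&1&2&1&2&2&2&2&3&2&3&3&3&3
\end{array}
\end{equation}
Multiplication by the invariant in $H_6$ embeds $H_i$ in $H_{i+6}$. The table therefore implies:

\begin{lemma}\label{Lemma:icosahedral}
As a representation of $\Alt_5$, the sum $H_i\oplus H_{i+1}$ contains $\rep5$ if $i\geq1$, and $\rep3'\oplus\rep4\oplus\rep5$ if $i\geq2$. Moreover, $H_i$ contains $\rep1$ or $\rep3'$ unless $i\in\{1,2,4\}$.
\end{lemma}

\begin{proposition}\label{Prop:even}
If $d$ is even and a stable weight exists, then $F=\Q(\sqrt5)$.
\end{proposition}

\begin{proof}
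By Lemma \ref{Lemma:stable}, $F$ has a single dyadic prime. Its local degree $d$ is even, so the algebra $(-1,-1)_F$ is split at all finite places, and we can take it as $D$. Choose $R$ to contain the Hurwitz quaternions. Each real place embeds the finite group $\Gamma=R^\times/\co^\times$ in $\SO(3)$. As $\Gamma$ contains the tetrahedral group $\Alt_4$, it is $\Alt_4$, $\mathfrak S_4$ or $\Alt_5$. Since $s(0)=0$, Proposition \ref{Prop:JL}(a) shows that $R$ has class number one, and
\[s(a)=\dim\Bigl(\bigotimes_jH_{a_j}\Bigr)^\Gamma\qquad\text{for }a\neq0.\]
Let $a$ be stable; in particular, $a\neq0$.

Suppose that $\Gamma$ is $\Alt_4$ or $\mathfrak S_4$. The rotation angle of an element is then determined by its order. So we may let $\Gamma$ act on all $d$ factors through one embedding in $\SO(3)$, whose image lies in an octahedral group. The dimensions of the octahedral invariants in the $H_i$ have generating function $(1+t^9)/((1-t^4)(1-t^6))$, so $H_i^\Gamma\neq0$ for every even $i\geq4$. Put $b=\sum_ja_j\geq1$. By Lemma \ref{Lemma:tensor} and stability, none of $b+1,\dots,b+d$ is an even number $\geq4$. This forces $d=2$ and $b=1$. But then $s(a)=\dim H_1^\Gamma=0$, a contradiction.

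Thus $\Gamma=\Alt_5$. An element of order $5$ has trace $\frac{1\pm\sqrt5}2$ on the pure quaternions, so $\sqrt5\in F$. The $j$-th factor of $V_l$ is $H_{a_j}$ or $H_{a_j}'$, according to the restriction of the $j$-th embedding to $\Q(\sqrt5)$. Hence $V_l=X\otimes Y'$, where $X$ and $Y$ are each a product of $d/2$ representations $H_i$. If $d\geq4$, Lemmas \ref{Lemma:tensor} and \ref{Lemma:icosahedral} show that $V_{l+2}$ contains $(X\oplus\rep5)\otimes(Y'\oplus\rep5)$. This gives $s(a+1)\geq s(a)+1$, against stability. So $d=2$.
\end{proof}

\begin{proposition}\label{Prop:sqrt5}
The stable weights over $\Q(\sqrt5)$ are those in part \textup{(A)} of Theorem $\ref{Th:list}$.
\end{proposition}

\begin{proof}
Here $h_F^+=1$, and the icosian order is maximal, of class number one, with $R^\times/\co^\times=\Alt_5$. Hence $s(0,0)=0$, and $s(a)=\dim\Hom_{\Alt_5}(H_{a_1},H_{a_2}')$ for $a\neq0$. Summing the character of $V_l$ over the conjugacy classes gives
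\[60\,s(a)=(2a_1+1)(2a_2+1)+15t_2+20t_3+12t_5,\]
where $|t_2|,|t_3|\leq1$ and $t_5=\kappa_{a_1}(\frac{2\pi}5)\kappa_{a_2}(\frac{4\pi}5)+\kappa_{a_1}(\frac{4\pi}5)\kappa_{a_2}(\frac{2\pi}5)\in\{0,\pm1,\pm2\}$. So $s(a+1)=1$ implies $(2a_1+3)(2a_2+3)\leq119$. By symmetry, assume $a_1\leq a_2$; then $a_1\leq3$. From \eqref{Eq:table} we read off:
\[
\begin{array}{c|c|l|l}
a_1&\text{bound on }a_2&a_2\text{ with }s(a)=1&\text{corresponding }s(a+1)\\\hline
0&18&6,\ 10,\ 12,\ 15,\ 16,\ 18&1,\ 1,\ 2,\ 1,\ 2,\ 2\\
1&10&3,\ 5,\ 7,\ 8,\ 9,\ 10&1,\ 1,\ 2,\ 1,\ 2,\ 2\\
2&7&2,\ 4,\ 5,\ 6,\ 7&1,\ 1,\ 2,\ 2,\ 1\\
3&5&3,\ 4,\ 5&2,\ 1,\ 2
\end{array}
\]
The ten entries $1$ in the last column give the ten weights $l=2a+2$ in (A).
\end{proof}

\subsection{Odd degree}

Now let $d$ be odd, and let $\Gamma$ be as in Proposition \ref{Prop:JL}(b). Suppose that $\Gamma$ has genus zero, with standard elliptic generators $\gamma_1,\dots,\gamma_r$. For $a\neq0$, the self-dual representation $V_l$ has no $\Gamma$-invariants by the Borel density theorem, so $H^0(\Gamma,V_l)=H^2(\Gamma,V_l)=0$. The Euler characteristic formula then reads
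\begin{equation}\label{Eq:Euler}
2s(a)=-2N+\sum_{i=1}^r\bigl(N-\dim V_l^{\gamma_i}\bigr),\qquad N=N(a)=\prod_j(2a_j+1).
\end{equation}
Elements of orders $2$ and $3$ have traces
\[t_2=(-1)^{a_1+\dots+a_d}\qquad\text{and}\qquad t_3=\prod_j\kappa_{a_j}(2\pi/3)\]
on $V_l$, where $\kappa_i(2\pi/3)=1,0,-1$ for $i\equiv0,1,2\pmod3$, respectively.

\begin{lemma}\label{Lemma:triangle}
If $d$ is odd and a stable weight exists, then $F=\Q(\zeta_e+\zeta_e^{-1})$ with $e\in\{7,9,11\}$. For each of these three fields, $h_F^+=1$ and $\Gamma$ is the triangle group $(2,3,e)$.
\end{lemma}

\begin{proof}
The genus of $\Gamma$ is $s(0)=0$. Adding $1$ to a stable vector, we obtain a vector $a$ with all $a_j\geq1$ and $s(a)=1$. Then $N\geq27$.

If $\gamma\in\Gamma$ has order $2$ or $3$, then $\dim V_l^\gamma$ is at most $(N+1)/2$ or $(N+2)/3$, respectively. Order $4$ does not occur, since $\sqrt2\notin F$. If $\gamma$ has finite order at least $5$, each of its eigenvalues on $H_{a_1}$ has multiplicity at most $\lceil(2a_1+1)/5\rceil\leq(2a_1+1)/3$, and so $\dim V_l^\gamma\leq N/3$.

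If $r\geq5$, then \eqref{Eq:Euler} gives $2s(a)\geq(N-5)/2>2$. If $r=4$, then not all $\gamma_i$ have order $2$, and $2s(a)\geq(N-13)/6>2$. Thus $\Gamma$ is an arithmetic triangle group. By Takeuchi's classification \cite{Ta}, the base fields of such groups that have odd degree $>1$ are exactly the three listed. The last assertion is classical, see \cite{Sh1,Ta}.
\end{proof}

For these fields, number the embeddings so that the $j$-th one sends $\zeta_e+\zeta_e^{-1}$ to $2\cos\theta_j$, where $\theta_j=2^j\pi/e$. The sum of the traces on $V_l$ of the generators of a cyclic subgroup of order $e$ is $2T$, where
\[T=T(a)=\sum_{n\in(\Z/e\Z)^\times/\pm1}\ \prod_j\kappa_{a_j}(n\theta_j).\]
So for $a\neq0$, formula \eqref{Eq:Euler} becomes
\begin{equation}\label{Eq:dims}
\begin{aligned}
84\,s(a)&=N-21t_2-28t_3-12T&&\text{if }e=7,\\
36\,s(a)&=N-9t_2-16t_3-4T&&\text{if }e=9,\\
132\,s(a)&=5N-33t_2-44t_3-12T&&\text{if }e=11.
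\end{aligned}
\end{equation}
All the terms are invariant under cyclic permutations of $a$. If $p$ is the prime dividing $e$, then $\prod_j|2\sin(n\theta_j/2)|=\sqrt p$, and therefore $|T|\leq2^dd/\sqrt p$.

\begin{proposition}\label{Prop:9and11}
There is no stable weight for $e=9$ or $e=11$.
\end{proposition}

\begin{proof}
Let $a$ be stable. For $e=11$, we have $N(a+1)\geq3^5$ and $|T|<49$, so $132\,s(a+1)>1215-77-588>132$, a contradiction.

For $e=9$, we have $|T|<14$, so $s(a+1)=1$ gives $N(a+1)<117<5^3$. Hence some $a_j$ is zero. Then $t_3$ vanishes at $a+1$, and the bound improves to $N(a+1)<101$. Up to cyclic permutation, $a$ is thus one of
\[(0,0,1),\quad(0,0,2),\quad(0,0,3),\quad(0,0,4),\quad(0,1,1).\]
The values of $T(a)$ are $3,3,0,0,0$, and \eqref{Eq:dims} gives $s(a)=0$ each time.
\end{proof}

\begin{proposition}\label{Prop:7}
The stable weights for $e=7$ are those in part \textup{(C)} of Theorem $\ref{Th:list}$.
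\end{proposition}

\begin{proof}
At a rotation of order $7$, the trace $\kappa_i$ depends only on $i$ modulo $7$, and $\kappa_3=0$, $\kappa_{6-i}=-\kappa_i$. Hence $T$ is determined by its values on triples with entries $0,1,2$. Writing triples without commas, these are
\[
\begin{array}{c|*{11}{r}}
a&000&001&002&011&012&021&022&111&112&122&222\\\hline
T&3&2&1&-1&-4&3&-2&-3&2&1&-3
\end{array}
\]
To check them, note that the $\kappa_1(\theta_j)$ are the roots of $x^3-2x^2-x+1$, that $\kappa_2(\theta_j)\kappa_1(2\theta_j)=1$, and that $\kappa_1\kappa_2=\kappa_1+\kappa_2$ at each $\theta_j$.

In particular, $|T|\leq4$. If $a$ is stable, \eqref{Eq:dims} therefore gives $N(a+1)\leq181$, and even $N(a+1)\leq153$ if some $a_j$ is zero. Up to cyclic permutation, the nonzero triples satisfying these bounds are the following:
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|*{15}{r}}
a&001&002&003&004&005&006&007&011&012&021&013&031&022&111&112\\\hline
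N&3&5&7&9&11&13&15&9&15&15&21&21&25&27&45\\
t_2&-1&1&-1&1&-1&1&-1&1&-1&-1&1&1&1&-1&1\\
t_3&0&-1&1&0&-1&1&0&0&0&0&0&0&1&0&0\\
T&2&1&0&-1&-2&-3&3&-1&-4&3&0&0&-2&-3&2\\\hline
s(a)&0&0&0&0&1&0&0&0&1&0&0&0&0&1&0
\end{array}
\]
For the three triples with $s(a)=1$, we compute $s(a+1)$:
\[84\,s(1,1,6)=117-21-12,\qquad84\,s(1,2,3)=105-21,\qquad84\,s(2,2,2)=125-21+28+36.\]
These dimensions are $1$, $1$ and $2$. So the stable vectors are the cyclic permutations of $(0,0,5)$ and $(0,1,2)$, which correspond to the weights $(2,2,12)$ and $(2,4,6)$.
\end{proof}

\section{Fields of narrow class number two}\label{Sec:Two}

Here we rule out the second alternative in Theorem \ref{Th:conditions}(d).

\begin{theorem}\label{Th:two}
If \eqref{Assum} holds, then $h_F^+=1$.
\end{theorem}

For the rest of the section, suppose that \eqref{Assum} holds and $h_F^+=2$. Let $\eta$ be the nontrivial character and $K$ the corresponding CM extension of $F$, which is unramified at all finite places. As $\eta$ is totally odd, $d$ is even and $F$ has class number one. We have $\chi=\eta^k$. Moreover, either $\psi=1$ and all $l_j$ are even, or $\psi=\eta$ and all $l_j$ are odd. By Theorem \ref{Th:conditions}(c), Lemma \ref{Lemma:CM}(b) applies to $h$, and
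\begin{equation}\label{Eq:inert}
c(\ip,h)=c(\ip,g)=0\qquad\text{if }\eta(\ip)=-1.
\end{equation}
We shorten $E_{n,\eta^n}$, $A_{n,\eta^n}$, $\sigma_{n,\eta^n}$ to $E_n$, $A_n$, $\sigma_n$.

\begin{lemma}\label{Lemma:three}
We have $(E_n)_\co=(E_1)_\co^n$ and $A_n=nA_1$ for $2\leq n\leq k$, and one of the following holds:
\begin{enumerate}
\item $K=\Q(\zeta_{12})$, $A_1=12$, $k\leq3$, and $2\co=\ip^2$ with $\eta(\ip)=-1$;
\item $d=2$, $K=F(\sqrt{-3})$, $A_1=6$, $k=2$, and $2\co$ is prime;
\item $K=\Q(\zeta_{15})$ and $k=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem \ref{Th:conditions}(b) to $E_nE_1^{k-n}$ and to $E_1^k$, and cancel $(E_1)_\co^{k-n}$. This gives the first identity. By Lemma \ref{Lemma:decomp}, its coefficients at $q^1$ and $q^2$ yield $A_n=nA_1$ and
\begin{equation}\label{Eq:power}
\sigma_n(2\co)-\sigma_1(2\co)=\tfrac12(n-1)A_1\qquad(2\leq n\leq k).
\end{equation}
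If $2\co$ is prime, then $n=2$ gives $A_1=2(2^d-1)$. Equation \eqref{Eq:power} then fails for $n=3$, so $k=2$. Otherwise $2\co=\ip^2$, and $n=2$ gives $A_1=2\bigl(2^d+2^{d/2}-1-\eta(\ip)\bigr)$.

Let $h_K$, $W$ and $Q\in\{1,2\}$ be the class number, the number of roots of unity and the Hasse unit index of $K$. The class number formula $L(0,\eta)=2^dh_K/(QW)$ shows that $W/A_1=2h_K/Q$ is an integer. So $K$ contains the $A_1$-th roots of unity, and Euler's function satisfies $\phi(A_1)\leq2d$.

For $d\geq8$ this is impossible, as $\phi(A_1)\geq\sqrt{A_1}>2d$. For $d=6$, the candidates $A_1=126,140,144$ all fail. For $d=4$, the candidates are $30,36,40$, and only $30$ survives, giving (c). For $d=2$, they are $6,8,12$. The value $6$ gives (b). The value $8$ would give $K=\Q(\zeta_8)$, which is ramified over $\Q(\sqrt2)$ at $2$. The value $12$ gives (a); here $k\leq3$ because \eqref{Eq:power} for $n=4$ would read $73-1=18$.
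\end{proof}

\begin{proof}[Proof of Theorem $\ref{Th:two}$]
We derive a contradiction in each case of Lemma \ref{Lemma:three}. When $d=2$, the mean weight $w=(l_1+l_2)/2$ is an integer.

\emph{Case \textup{(a)}.} By \eqref{Eq:Hecke} and \eqref{Eq:inert}, the equality $c(2,g)-c(2,h)=A_k$ becomes
\[\psi(\ip)\,2^{w-1}\bigl(1-(-2)^k\bigr)=12k.\]
For $k=2$ we get $\psi=\eta$ and $w=4$, so $l=(1,7)$ or $(3,5)$ up to order. For $k=3$ we get $\psi=1$ and $w=3$, so $l=(2,4)$ up to order. Lemma \ref{Lemma:CM}(b), applied to $\zeta_{12}$, requires $(l_1-1)\pm5(l_2-1)\equiv0\pmod{12}$. None of these weights satisfies this.

\emph{Case \textup{(b)}.} Since $K/F$ is unramified above $3$, we have $3\co=\iq^2$. The discriminant of $F$ is an odd multiple of $3$, hence at least $21$. The two conjugates of an irrational element of $\co$ thus differ by more than $4$. Consequently, only rational integers occur when $3$ or $4$ is written as a sum of totally positive integers.

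The coefficient of $q^3$ in $(E_2)_\co=(E_1)_\co^2$ gives $12\cdot13=12(2+\eta(\iq))+144$, so $\eta(\iq)=-1$. Put $x=c(2,h)$ and $y=c(3,h)$. By \eqref{Eq:Hecke} and \eqref{Eq:inert}, we have $y=-\psi(\iq)3^{w-1}$ and $c(3,g)=9y$. Also $c(2,g)=x+12$. The coefficients of $q^3$ and $q^4$ in $g_\co=(E_2)_\co h_\co$ now give
\begin{align*}
9y&=y+12(x+5),\\
(x+12)^2-4^{w+1}&=x^2-4^{w-1}+12(y+5x+13).
\end{align*}
Eliminating $x$, we obtain $5\cdot4^{w-2}=14-3y$. The right-hand side is an odd integer, so $w=2$ and $y=3$. Hence $\psi=\eta$ and $l=(1,3)$ up to order. This contradicts Lemma \ref{Lemma:CM}(b) for $\zeta_3$.

\emph{Case \textup{(c)}.} Now $d=4$ and $\sqrt5\in F$. Number the embeddings so that the first two agree on $\sqrt5$, and so that $u=l_1+l_2$ is at most $v=l_3+l_4$. Lemma \ref{Lemma:CM}(b), applied to $\zeta_5$, gives
\begin{equation}\label{Eq:mod5}
\pm(l_1-1)\pm(l_2-1)\pm2(l_3-1)\pm2(l_4-1)\equiv0\pmod5.
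\end{equation}
Take $D=(-1,-1)_F$, and choose $R$ to contain the binary icosahedral group. Then $R^\times/\co^\times=\Alt_5$, as this is a maximal finite subgroup of $\SO(3)$. A unit $\varepsilon\in\co^\times$ acts on $V_{l+2}$ by $\prod_j\operatorname{sgn}(\varepsilon_j)^{l_j}$, which is the value of $\psi$ on a principal idele and so equals $1$. By the Clebsch--Gordan rule, $V_{l+2}=X\otimes Y'$ with
\[X=\bigoplus_{i=|l_1-l_2|/2}^{u/2}H_i,\qquad Y=\bigoplus_{i=|l_3-l_4|/2}^{v/2}H_i.\]
Since $S_{l+2}=S_{l+2}(\psi)$, Propositions \ref{Prop:Rankin} and \ref{Prop:JL}(a) give $\dim\Hom_{\Alt_5}(X,Y')\leq1$. Using Lemma \ref{Lemma:icosahedral}, we show that this dimension is at least $2$.
\begin{itemize}
\item If $u\geq6$, then $X$ and $Y'$ both contain $\rep4\oplus\rep5$.
\item If $u=4$ and $v\geq6$, then they both contain $\rep3\oplus\rep5$.
\item If $u=v=4$, then \eqref{Eq:mod5} excludes odd weights, because $\pm2\pm4\not\equiv0\pmod5$. So $l=(2,2,2,2)$, and they both contain $\rep1\oplus\rep5$.
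\item If $u=2$, then $X=\rep1\oplus\rep3$, and it suffices to find two summands $H_i$ of $Y$ with $i\notin\{1,2,4\}$. The weight is not $(1,1,1,1)$, by Lemma \ref{Lemma:CM}(b) and because $\Q(\zeta_{15})$ has class number one. So if $l_3=l_4$, we can take $H_0$ and $H_3$. If $l_3\neq l_4$, then \eqref{Eq:mod5} and the oddness of the weights give $l_3-1\equiv\pm(l_4-1)\pmod{10}$. Hence $v\geq12$, and we can take $H_{v/2-1}$ and $H_{v/2}$.\qedhere
\end{itemize}
\end{proof}

\section{Proofs of main theorems}\label{Sec:Proof}

\begin{proof}[Proof of Theorem $\ref{Th:list}$]
Suppose that $fh$ is an eigenform. After twisting $f$ and scaling both factors, we are in the situation \eqref{Assum}. By Theorem \ref{Th:two}, $h_F^+=1$, and by Lemma \ref{Lemma:stable}, the weights $l,l+2,\dots,l+k-2$ are stable. The stable weights are given by Theorem \ref{Th:stable}. For $k=2$, this yields (A) and (C). The only stable weights $l$ for which $l+2$ is also stable are $(4,8)$ and $(8,4)$ over $\Q(\sqrt5)$, and for them $l+4$ is not stable. So $k\geq4$ leads to (B).

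Conversely, in each listed case $h_F^+=1$ and $\dim S_l=\dim S_{l+k}=1$. Hence $f$ and $h$ exist and are unique up to scalars, and $fh$ is an eigenform.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{Th:fields}$]
If both factors are cuspidal, then $c(1,fh)=0$ by Lemma \ref{Lemma:decomp}, so $fh$ is not an eigenform. If exactly one is cuspidal, Theorem \ref{Th:list} gives $19+2$ identities over $\Q(\sqrt5)$, six over $\Q(\zeta_7+\zeta_7^{-1})$, and no others. Finally, by \cite{CGQZ}, the only product of two full-level Eisenstein eigenforms over a totally real field $F\neq\Q$ that is an eigenform is $E_2^2=E_4$ over $\Q(\sqrt5)$. This is the only place where we use that paper.
\end{proof}

\end{document}
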